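\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\heading}[1]{\par\medskip\noindent\textbf{#1.}%
 \addcontentsline{toc}{subsection}{\emph{#1}}\par\nopagebreak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mumin}{\mu_{\min}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\let\phi\varphi
\let\epsilon\varepsilon

\begin{document}

\title{Slopes and disjoint generators of polymatroids\\
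{\normalsize (with an appendix on a polynomial time algorithm)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many disjoint generating sets can be packed in an integer
polymatroid whose elements have rank at most $d$. The minimal slope of the
quotients of the polymatroid is an upper bound. We show that it is attained
within a factor $O(\log d)$, whatever the total rank and the number of
elements. The best previous factors were $d$ and the logarithm of the total
rank. The order $\log d$ is optimal.

More generally, a point of a matroid polytope that gives the polymatroid minimal
slope at least a constant times $\log(d+1)$ is a convex combination of
independent generating sets. The proof attaches to such a point a canonical
random filtration, and shows that the resulting potential has no local minimum
inside a face.

In an appendix we turn this into a randomized polynomial time
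$O(\log d)$-approximation algorithm for the packing problem. This answers a
question asked by C\u{a}linescu, Chekuri and Vondr\'ak in 2009.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Whether a family of vectors contains $k$ disjoint bases is a matter of slopes.
By a theorem of Edmonds \cite{Edmonds1965}, valid in any matroid, it does if and
only if, in every quotient of the ambient space, the number of surviving vectors
is at least $k$ times the dimension.

Now replace the vectors with subspaces of dimension at most $d$, or more
generally with the elements of a $d$-polymatroid $f$ on a set $E$. Let
$\kappa(f)$ be the largest number of disjoint subsets of $E$ that have full
rank. Quotients still have slopes, and the smallest of these,
\[
\sigma(f)=\min_{f(T)<f(E)}
\frac{\sum_{e\in E}\bigl(f(T\cup\{e\})-f(T)\bigr)}{f(E)-f(T)},
\]
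is still an upper bound for $\kappa(f)$. But equality is lost, and one would
like to know by how much.

\vspace{.5\baselineskip}

C\u{a}linescu, Chekuri and Vondr\'ak \cite{CCV2009} proved, by colouring the
elements at random, that the loss is $O(\log f(E))$. Since the total rank $f(E)$
can be arbitrarily large for fixed $d$, they asked whether $\kappa(f)$ admits an
$O(\log d)$-approximation. This is known for fractional packings \cite{CCV2009},
and for dominating sets and set covers \cite{FHKS2002}\cite{BPRS2013}. The first
bound for all polymatroids that depends only on $d$ is very recent: B\'erczi,
Chandrasekaran, Chekuri, Liu and Ravi \cite[Th.~1.3]{BCCLR2026} obtain
$\kappa(f)\geq\lfloor\sigma(f)/d\rfloor$, in polynomial time, by a reduction to
matroid union.

We answer the question positively. Every nonzero $d$-polymatroid satisfies
\[
\kappa(f)\geq
\left\lfloor\frac{\sigma(f)}{20000\,\lceil\log_2(d+1)\rceil}\right\rfloor,
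\]
and a packing of this size can be found in randomized polynomial time from a
value oracle (Theorem~\ref{thpacking}). No representability or decomposability
assumption is made on $f$. We deduce this from a rounding theorem in an
arbitrary matroid polytope (Theorem~\ref{throunding}). We have not tried to
optimize the constant.

\vspace{.5\baselineskip}

For set covers, having full rank is a conjunction of conditions of which each
element affects at most $d$, so that the Lov\'asz local lemma applies. A general
polymatroid comes with no such list. It has exponentially many quotients, and
the usual uncrossing arguments are not available for them.

Our substitute is in the spirit of Harder-Narasimhan theory \cite{HN1975} and of
its counterpart for submodular functions, the principal partition
\cite{Fujishige1980}: we test slopes against filtrations, and single out the
most destabilizing one. The filtrations we use are random. Each element enters
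at an exponentially distributed time, and we optimize over the rates of these
clocks. The optimum is a smooth function $\Phi$ of the weights given to the
elements. It is finite when the minimal slope is at least a constant times
$\log(d+1)$, and this is the only place in the existence proof where $d$
appears. Wherever it is finite, a second order computation, which involves
neither $d$ nor the rank, shows that one can move to a smaller face without
increasing it.

\vspace{.5\baselineskip}

Several ingredients have a history. That a slope bound makes the corank of a
random sample decay exponentially is the basis of \cite{CCV2009}. Second
derivatives of the expected rank of a Poisson sample were used, for matroids, by
Dughmi, Roughgarden and Yan \cite{DRY2011}. Finding a direction of motion by
counting dimensions goes back to Beck and Fiala \cite{BF1981}. Walks guided by
the second derivative of a barrier or of a regularized maximum appear in
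discrepancy theory \cite{BLV2022}\cite{PV2023}. The idea of combining such a
walk with an exponent of the order of the logarithm of the rank of the elements
is one we recall from recent work on the higher rank Kadison-Singer problem
\cite{Kathuria2026}, which concerns positive semidefinite matrices. No result
from the works cited in this paragraph is needed in our proofs.

\vspace{.5\baselineskip}

We write $[k]=\{1,\dots,k\}$, and $\one_S$ for the indicator vector of a set
$S$. For $x\in\R^E$ we set $x(S)=\sum_{e\in S}x_e$ and
$\Supp(x)=\{e:x_e\neq0\}$. Throughout the text $d\geq1$ is an integer, and
\[
p=\lceil\log_2(d+1)\rceil,\qquad C=20000.
\]
Thus $p\geq1$ and $d<2^p\leq2d$.


\section{Slopes and generators}

\heading{Basic definitions}

A \emph{polymatroid} on a finite set $E$ is a function $f:2^E\to\Z$, with
$f(\emptyset)=0$, whose marginal values
\[
f(e\,|\,T)=f(T\cup\{e\})-f(T)
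\]
are nonnegative, and nonincreasing in $T$. It is a \emph{$d$-polymatroid} if
$f(\{e\})\leq d$ for all $e$. An element with $f(\{e\})=0$ is a \emph{loop}. The
\emph{corank} of $T\subseteq E$ is
\[
D(T)=f(E)-f(T),
\]
and $T$ is a \emph{generator} if $D(T)=0$. For $f\neq0$ we let $\kappa(f)$ be
the maximal number of pairwise disjoint generators.

The \emph{contraction} $f/e$ is the polymatroid
$T\mapsto f(T\cup\{e\})-f(\{e\})$. We keep $E$ as its ground set, so $e$ becomes
a loop. We use the same convention for matroids.

\begin{definition}
The \emph{minimal slope} of $f$, relative to weights $x\in\R_{\geq0}^E$, is
\[
\mumin(f,x)=\min_{D(T)>0}\frac{\sum_{e\in E}x_ef(e\,|\,T)}{D(T)},
\]
with value $+\infty$ if $f=0$. We set $\sigma(f)=\mumin(f,\one_E)$.
\end{definition}

A generator $S$ satisfies $\sum_{e\in S}f(e\,|\,T)\geq D(T)$ for all $T$, and
any element satisfies $f(e\,|\,T)\leq D(T)$. So for $f\neq0$ we have
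\begin{equation}
\label{trivial}
\kappa(f)\leq\sigma(f)\leq\#E.
\end{equation}

If $\cM$ is a matroid on $E$ with rank function $r$, we let $P(\cM)$ be the
convex hull of the indicator vectors of its independent sets. By
\cite{Edmonds1970} it is the set of $x\in\R_{\geq0}^E$ such that
$x(S)\leq r(S)$ for all $S\subseteq E$. We will need the following standard
description of its faces.

\begin{lemma}
\label{faces}
Let $x\in P(\cM)$ have support $A$ and no coordinate equal to $1$. Then there
are disjoint subsets $B_1,\dots,B_q$ of $A$, each of cardinality at least $2$,
such that the smallest face of $P(\cM)$ containing $x$ has direction space
\[
\{\delta\in\R^A:\ \delta(B_1)=\dots=\delta(B_q)=0\}.
\]
\end{lemma}
\begin{proof}
Call $S\subseteq A$ tight if $x(S)=r(S)$. The direction space consists of the
$\delta\in\R^A$ with $\delta(S)=0$ for all tight $S$. By submodularity, tight
sets are stable under union and intersection. Take a maximal chain
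$\emptyset=S_0\subsetneq\dots\subsetneq S_q$ of them, and set
$B_i=S_i\setminus S_{i-1}$. If $S$ is tight, then by maximality
$S\subseteq S_q$, and $(S\cap S_i)\cup S_{i-1}$ equals $S_{i-1}$ or $S_i$. So
$S$ is a union of some of the $B_i$. Last, $x(B_i)$ is a positive integer, which
forces $\#B_i\geq2$.
\end{proof}

\heading{The two theorems}

In algorithmic statements, polymatroids and matroids are given by oracles for
their rank functions. ``Randomized polynomial time'' means time polynomial in
$\#E$ and in the bit size of the numerical data, with success probability at
least $1/2$.

\begin{theorem}
\label{thpacking}
Let $f\neq0$ be a $d$-polymatroid. Then
\[
\kappa(f)\geq\left\lfloor\frac{\sigma(f)}{Cp}\right\rfloor.
\]
Moreover, $\max(1,\lfloor\sigma(f)/(Cp)\rfloor)$ disjoint generators, hence at
least $\kappa(f)/(2Cp)$ of them, can be found in randomized polynomial time.
\end{theorem}

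This is a consequence of the following more general result:

\begin{theorem}
\label{throunding}
Let $f$ be a $d$-polymatroid and $\cM$ a matroid on the same set $E$. Suppose
$x\in P(\cM)$ satisfies $\mumin(f,x)\geq Cp$. Then:
\begin{enumerate}[(i)]
\item $x$ is a convex combination of indicator vectors of sets that are both
independent in $\cM$ and generators of $f$;
\item if $x$ is rational, one such set can be found in randomized polynomial
time.
\end{enumerate}
\end{theorem}

We prove (i) in the next three sections, and (ii) in the Appendix.


\section{Random filtrations}

\heading{The potential}

A vector $w\in[0,\infty]^E$ defines a filtration of $E$ by the sets
$\{e:w_e\leq s\}$. We attach to it the number
\[
\rho_f(w)=\int_0^\infty D(\{e:w_e\leq s\})\,ds\ \in[0,\infty].
\]
The function $\rho=\rho_f$ is nondecreasing and positively homogeneous. It is
also lower semicontinuous. Indeed, for fixed $s$ and for $w'$ close to $w$ we
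have $\{e:w'_e\leq s\}\subseteq\{e:w_e\leq s\}$, and Fatou's lemma applies.

Let $A=\{e:w_e<\infty\}$. If $A$ is not a generator then $\rho(w)=\infty$.
Otherwise, by Edmonds' theorem on the greedy algorithm \cite{Edmonds1970},
\begin{equation}
\label{greedy}
\rho(w)=\min_{\prec}\sum_{e\in A}w_e\,f(e\,|\,\{e'\in A:e'\prec e\}),
\end{equation}
where $\prec$ ranges over the total orders on $A$, and the minimum is attained
by sorting $A$ according to increasing $w_e$. In particular $\rho$ is then
concave and continuous on $\R_{\geq0}^A$.

Let $(\xi_e)_{e\in E}$ be independent exponential random variables of mean $1$.

\begin{definition}
Let $y\in\R_{\geq0}^E$ have support $A$. For $c\in\R_{\geq0}^A$ set
\begin{equation}
\label{defw}
\Psi(y,c)=\EE\,\rho_f(w),\qquad\text{where}\quad
w_e=\begin{cases}\xi_e^p\,c_e/y_e^{p+1}&\text{if $e\in A$,}\\
\infty&\text{otherwise.}\end{cases}
\end{equation}
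The \emph{potential} of $y$ is
\begin{equation}
\label{defPhi}
\Phi_f(y)=\sup_{c\in\R_{\geq0}^A}
\Bigl(\Psi(y,c)+\sum_{e\in A}(2\sqrt{c_e}-c_e)\Bigr)\ \in[0,\infty].
\end{equation}
\end{definition}

Observe that $\Phi_f(y)$ can be finite only if $A$ is a generator. Observe also
that a loop in $A$ has no influence on $\Psi$, and just contributes the constant
$1$ to $\Phi_f$.

\begin{lemma}
\label{basic}
\begin{enumerate}[(i)]
\item The function $\Phi_f$ is lower semicontinuous on $\R_{\geq0}^E$.
\item If $y_e>0$ and $y'$ is obtained from $y$ by replacing $y_e$ with $0$, then
$\Phi_{f/e}(y')\leq\Phi_f(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y^{(i)}\to y$, and fix $c\in\R_{\geq0}^A$. For large $i$ the support of
$y^{(i)}$ contains $A$. Extend $c$ to this support by the value $1$, which does
not decrease the sum in~\eqref{defPhi}. The corresponding vectors $w^{(i)}$
converge almost surely to $w$ in $[0,\infty]^E$. So (i) follows from the
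semicontinuity of $\rho$ and Fatou's lemma.

For (ii), restrict the supremum \eqref{defPhi} to the $c$ with $c_e=0$. Then $e$
belongs to every step of the filtration, and what we get is $\Phi_{f/e}(y')$.
\end{proof}

\heading{Exponential clocks}

Suppose $A$ is a generator and all $c_e$ are positive. Introduce \emph{rates}
$a_e>0$, for $e\in A$, by
\begin{equation}
\label{rates}
c_e=y_e^{p+1}a_e^{-p}.
\end{equation}
Then $w_e=(\xi_e/a_e)^p$. Set
\[
X_t=\{e\in A:\ \xi_e/a_e\leq t\},\qquad
g(t)=\EE\,D(X_t),\qquad m_e(t)=\EE\,f(e\,|\,X_t).
\]
We see that $\Psi$ depends only on the rates:
\begin{equation}
\label{Psia}
\Psi=\int_0^\infty pt^{p-1}g(t)\,dt.
\end{equation}
The functions $g$ and $m_e$ are linear combinations, with constant coefficients,
of the $\exp(-t\,a(B))$ for $\emptyset\neq B\subseteq A$. So $\Psi$ is smooth
in $a$, and we may freely differentiate under the integral sign and integrate by
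parts. From now on, integrals without bounds are over $t\in(0,\infty)$.

For any function $F$ on $2^A$, conditioning on $X_t\setminus\{e\}$ gives
\begin{equation}
\label{derivation}
\frac{\partial}{\partial a_e}\EE\,F(X_t)
=t\,\EE\bigl[F(X_t\cup\{e\})-F(X_t)\bigr].
\end{equation}
Thus, if we define the \emph{load} of $e$ as
\[
\ell_e=a_e\int t^pm_e(t)\,dt,
\]
we have $a_e\,\partial\Psi/\partial a_e=-p\ell_e$, or equivalently
$c_e\,\partial\Psi/\partial c_e=\ell_e$. Since $\Psi$ is homogeneous of degree
$1$ in $c$, this gives
\begin{equation}
\label{Euler}
\Psi=\sum_{e\in A}\ell_e.
\end{equation}

\begin{proposition}
\label{start}
If $f$ is a $d$-polymatroid and $\mumin(f,y)\geq4p$, then
$\Phi_f(y)\leq2\,\#\Supp(y)$.
\end{proposition}
\begin{proof}
The hypothesis says $4p\,D(T)\leq\sum_{e\in A}y_ef(e\,|\,T)$ for all $T$. Taking
$T=A$ shows that $A$ is a generator. Let $c$ have positive coordinates. Taking
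$T=X_t$ and using \eqref{Psia} we find
\[
\Psi\leq\sum_{e\in A}\frac{y_e}{4}\int t^{p-1}m_e(t)\,dt.
\]
Cut the integral of index $e$ at $t_e=y_e/(2a_e)$. For $t\geq t_e$ we have
$y_e/4\leq a_et/2$, so this part contributes at most $\ell_e/2$. For $t\leq t_e$
we use $m_e\leq d$, so this part contributes at most
\[
\frac{y_e\,d\,t_e^p}{4p}=\frac{d}{4p\,2^p}\,c_e\leq\frac{c_e}{4}.
\]
With \eqref{Euler} we get $\Psi\leq\frac12\sum_ec_e$, and by continuity this
holds for all $c\in\R_{\geq0}^A$. We conclude since $2\sqrt{c_e}-c_e/2\leq2$.
\end{proof}

\begin{proposition}
\label{canonical}
Suppose $\Phi_f(y)<\infty$ and $A=\Supp(y)\neq\emptyset$. Then the supremum
\eqref{defPhi} is attained at a unique $c$, and at this point
\begin{equation}
\label{critical}
\ell_e=c_e-\sqrt{c_e},\qquad c_e\geq1,\qquad
\Phi_f(y)=\sum_{e\in A}\sqrt{c_e}.
\end{equation}
Moreover, on a neighbourhood of $y$ in $\R_{>0}^A$, the potential is finite, and
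both the potential and the maximizer are smooth functions.
\end{proposition}
\begin{proof}
For $c\neq0$ we have $\Psi(y,c)<\sum_ec_e$, since otherwise large multiples of
$c$ would make \eqref{defPhi} infinite. By compactness and homogeneity there is
a $\theta<1$ such that $\Psi(y,c)\leq\theta\sum_ec_e$ for all $c$. A bound of
the same kind holds at all nearby $y'\in\R_{>0}^A$, because
\[
\Psi(y',c)\leq\max_{e\in A}(y_e/y'_e)^{p+1}\,\Psi(y,c).
\]
So at all these points the supremum is finite and attained.

The maximizer is unique by strict concavity. It has positive coordinates,
because $\Psi$ is nondecreasing and the square root has infinite derivative at
$0$. The Hessian in $c$ of the maximized function is negative definite, so
smoothness follows from the implicit function theorem.

Vanishing of the gradient gives the first formula in \eqref{critical}. The
second follows since $\ell_e\geq0$, and the third follows from \eqref{Euler}.
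\end{proof}

The rates that correspond to this maximizer through \eqref{rates} will be called
the \emph{canonical rates} of $(f,y)$.


\section{Curvature of the potential}

\heading{The Hessian at the canonical rates}

Here we suppose that $\Phi_f(y)<\infty$, and that $A=\Supp(y)$ is nonempty and
contains no loop. We work at the canonical rates. All loads are then positive.
Define two symmetric matrices, indexed by $A$, by
\[
H_{ee'}=a_ea_{e'}\frac{\partial^2\Psi}{\partial a_e\partial a_{e'}},
\qquad
K_{ee'}=\frac{H_{ee'}}{p(p+1)\sqrt{\ell_e\ell_{e'}}}.
\]

\begin{lemma}
\label{lemK}
The matrix $K$ has nonnegative entries, its eigenvalues are at most $1$, and for
all $e\in A$ we have
\[
K_{ee}\leq\frac{5y_e}{p},\qquad (K^2)_{ee}\leq\frac{15y_e}{2p}.
\]
\end{lemma}
\begin{proof}
Applying \eqref{derivation} twice gives
\[
H_{ee'}=p\,a_ea_{e'}\int t^{p+1}J_{ee'}(t)\,dt,\qquad
J_{ee'}(t)=\EE\bigl[f(e\,|\,X_t)-f(e\,|\,X_t\cup\{e'\})\bigr].
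\]
The matrix $J$ is symmetric, and satisfies
\begin{equation}
\label{propJ}
J_{ee}=m_e,\qquad 0\leq J_{ee'}\leq m_{e'},\qquad
\sum_{e'\in A}a_{e'}J_{ee'}=-\frac{dm_e}{dt}.
\end{equation}
The last equality follows from \eqref{derivation}, since $m_e(t)$ depends only
on the products $ta_{e'}$. Integrating it by parts we find
$\sum_{e'}H_{ee'}=p(p+1)\ell_e$. So $K$ is nonnegative and similar to a
stochastic matrix, which proves the first two assertions.

Next we compare $(K^2)_{ee}$ with $K_{ee}$. By Cauchy-Schwarz and \eqref{propJ},
\[
\Bigl(\int t^{p+1}J_{ee'}\,dt\Bigr)^2
\leq\int t^pJ_{ee'}\,dt\int t^{p+2}J_{ee'}\,dt
\leq\frac{\ell_{e'}}{a_{e'}}\int t^{p+2}J_{ee'}\,dt.
\]
Summing over $e'$ and integrating by parts again,
\[
\sum_{e'\in A}\frac{H_{ee'}^2}{\ell_{e'}}
\leq p^2a_e^2\int t^{p+2}\Bigl(-\frac{dm_e}{dt}\Bigr)dt=p(p+2)H_{ee}.
\]
This means $(K^2)_{ee}\leq\frac{p+2}{p+1}K_{ee}\leq\frac32K_{ee}$.

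It remains to bound $K_{ee}$. Set $I_j=\int t^jm_e(t)\,dt$, so that
\[
\ell_e=a_eI_p,\qquad (p+1)K_{ee}=a_eI_{p+1}/I_p.
\]
The set $X_{s+t}$ has the law of $X_s\cup X'_t$, where $X'$ is an independent
copy of $X$. The minimum of two nonnegative \emph{integers} is at most their
product, so
\[
f(e\,|\,X_s\cup X'_t)\leq f(e\,|\,X_s)\,f(e\,|\,X'_t),
\]
and therefore
\begin{equation}
\label{submult}
m_e(s+t)\leq m_e(s)\,m_e(t).
\end{equation}
Multiply by $s^pt^p$ and integrate in both variables. This gives
\[
I_{2p+1}\leq\frac{(2p+1)!}{p!^2}I_p^2
=(p+1)\binom{2p+1}{p}I_p^2\leq(p+1)4^pI_p^2\leq5^{p+1}I_p^2.
\]
By Jensen's inequality for the probability measure $t^pm_e(t)\,dt/I_p$ we deduce
\[
\bigl((p+1)K_{ee}\bigr)^{p+1}\leq a_e^{p+1}\frac{I_{2p+1}}{I_p}
\leq5^{p+1}a_e^p\ell_e\leq(5y_e)^{p+1},
\]
where the last step uses $\ell_e\leq c_e$ from \eqref{critical}, together with
\eqref{rates}.
\end{proof}

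\begin{remark}
If $f$ is the rank function of a matroid then $J$ is positive semidefinite
\cite{DRY2011}. This fails for $2$-polymatroids. Take three lines in each ruling
of a smooth quadric surface, viewed as planes in a vector space of dimension
$4$. Then $J(0)$ is twice the identity plus the adjacency matrix of the complete
bipartite graph on $3+3$ vertices, so it has the eigenvalue $-1$. This is why we
need the bound on $K^2$ in addition to the bound on the diagonal of $K$.
\end{remark}

\heading{A direction of concavity}

We now let the weights depend on a point $x\in[0,1]^E$ in a slightly convex way.
We set $y_e=\phi(x_e)$, written $y=\phi(x)$ for short, where
\[
\phi(z)=\frac{z+z^{3/2}}{5000}.
\]
The convexity of $\phi$ is measured by $\gamma=\phi\phi''/(\phi')^2$. For
$z=s^2$ with $0<s\leq1$ we compute
\[
\gamma(z)=\frac{3s(1+s)}{(2+3s)^2},\qquad
\frac{\phi(z)}{\gamma(z)^2}=\frac{(2+3s)^4}{45000\,(1+s)}.
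\]
The last expression is increasing in $s$. So on $(0,1]$ we have
\begin{equation}
\label{beta}
0<\gamma\leq1\qquad\text{and}\qquad\phi\leq\beta\gamma^2,
\qquad\text{with }\beta=\frac1{144}.
\end{equation}

\begin{proposition}
\label{concave}
Let $f\neq0$ be a polymatroid, and let $x\in[0,1]^E$ satisfy
$\Phi_f(\phi(x))<\infty$. Let $B_1,\dots,B_q$ be disjoint subsets of
$A=\Supp(x)$, each of cardinality at least $2$. Then there is a
$\delta\in\R^A$, with $\delta(B_i)=0$ for all $i$, such that
\[
\frac{d^2}{dh^2}\Big|_{h=0}\Phi_f(\phi(x+h\delta))<0.
\]
\end{proposition}
\begin{proof}
Near $x$ in $\R^A$, the potential does not depend on the coordinates indexed by
loops. If $B_i$ contains a loop, the condition $\delta(B_i)=0$ can thus be met
afterwards by adjusting that coordinate. So we may discard these $B_i$, and
remove all loops from $A$. What remains of $A$ is still a generator, hence has
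cardinality $N\geq1$, and Lemma~\ref{lemK} applies.

\emph{Step 1: the second variation.}
Take any $\delta\in\R^A$, and let $\Phi''$ be the second derivative in the
statement. Set $y(h)=\phi(x+h\delta)$, $\gamma_e=\gamma(x_e)$, and
$u_e=\phi'(x_e)\delta_e/\phi(x_e)$. Then at $h=0$ we have $y_e'=u_ey_e$ and
$y_e''=\gamma_eu_e^2y_e$.

View the function maximized in \eqref{defPhi} as a function of $(a,y)$, by means
of \eqref{rates}. The potential is its value at $(a(h),y(h))$, where $a(h)$ are
the canonical rates. Since its gradient in $a$ vanishes there, $a''(0)$ does not
contribute to $\Phi''$. So we may compute as if $a_e(h)=a_e(1+h\alpha_e)$, for a
suitable $\alpha\in\R^A$. Then $\Psi''=\langle\alpha,H\alpha\rangle$, while
\eqref{rates} gives
\[
c_e''/c_e=p(p+1)(u_e-\alpha_e)^2+(p+1)\gamma_eu_e^2.
\]
By concavity of the square root and \eqref{critical},
\[
(2\sqrt{c_e}-c_e)''\leq(c_e^{-1/2}-1)\,c_e''=-\ell_e\,c_e''/c_e.
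\]
Set $Y_e=\sqrt{\ell_e}\,\alpha_e$, $U_e=\sqrt{\ell_e}\,u_e$, and
$Z=\Gamma^{1/2}U$ where $\Gamma=\diag(\gamma_e)$. We have obtained
\begin{equation}
\label{secondvar}
\frac{\Phi''}{p(p+1)}\leq\langle Y,KY\rangle-\norm{U-Y}^2-\frac1p\norm{Z}^2.
\end{equation}

\emph{Step 2: elimination of $Y$.}
Let $\mathcal{B}$ be the sum of the eigenspaces of $K$ for the eigenvalues
larger than $1/2$, and suppose $U\perp\mathcal{B}$. Work in an orthonormal
eigenbasis of $K$. A coordinate with eigenvalue $\lambda\in(1/2,1]$ contributes
$(\lambda-1)Y_i^2\leq0$ to the first two terms on the right of
\eqref{secondvar}. A coordinate with eigenvalue $\lambda\leq1/2$ contributes
\[
\lambda Y_i^2-(U_i-Y_i)^2\leq\frac{\lambda}{1-\lambda}U_i^2
\leq(\lambda+2\lambda^2)U_i^2.
\]
Hence, with $Q_1=p\,\Gamma^{-1/2}K\Gamma^{-1/2}$ and
$Q_2=p\,\Gamma^{-1/2}K^2\Gamma^{-1/2}$, we have
\begin{equation}
\label{reduced}
\frac{\Phi''}{p+1}\leq\langle Z,(Q_1+2Q_2)Z\rangle-\norm{Z}^2.
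\end{equation}

\emph{Step 3: a trace estimate.}
Each $Z_e$ is a positive multiple of $\delta_e$, so we can take $Z$ as our
variable. The conditions $\delta(B_i)=0$ then define a subspace
$V\subseteq\R^A$, whose orthogonal projector is
\[
\Pi_V=\mathrm{Id}-\sum_{i=1}^q\nu_i\nu_i^{T},
\]
where $\nu_i$ is a unit vector with nonnegative entries, supported on $B_i$. We
have $\dim V=N-q\geq N/2$. The further condition $U\perp\mathcal{B}$ defines a
subspace $W\subseteq V$, of codimension at most $b=\dim\mathcal{B}$ in $V$. By
\eqref{reduced}, it suffices to show
\begin{equation}
\label{goal}
\dim W>0\qquad\text{and}\qquad\tr\bigl(\Pi_W(Q_1+2Q_2)\bigr)<\dim W.
\end{equation}

Lemma~\ref{lemK} and \eqref{beta} give
\[
\tr Q_1\leq5\beta N,\qquad\tr Q_2\leq\frac{15}{2}\beta N,\qquad
b\leq4\tr K^2\leq\frac{30\beta N}{p}.
\]
Since $2/(\gamma_e\gamma_{e'})\leq\gamma_e^{-2}+\gamma_{e'}^{-2}$, they also
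give
\[
\tr Q_1^2=p^2\sum_{e,e'}\frac{K_{ee'}^2}{\gamma_e\gamma_{e'}}
\leq p^2\sum_e\frac{(K^2)_{ee}}{\gamma_e^2}\leq\frac{15}{2}p\beta N.
\]
As $Q_1$ and the $\nu_i$ have nonnegative entries, we have
$\tr(\Pi_VQ_1)\leq\tr Q_1$. As $\Pi_V-\Pi_W$ is an orthogonal projector of rank
at most $b$, Cauchy-Schwarz gives
\[
\bigl|\tr\bigl((\Pi_V-\Pi_W)Q_1\bigr)\bigr|\leq\sqrt{b\,\tr Q_1^2}
\leq15\beta N
\]
(observe that $p$ cancels out). As $Q_2$ is positive semidefinite, we have
$\tr(\Pi_WQ_2)\leq\tr Q_2$. Altogether,
\[
\tr\bigl(\Pi_W(Q_1+2Q_2)\bigr)\leq35\beta N=\frac{35}{144}N,
\qquad
\dim W\geq\frac N2-30\beta N=\frac{42}{144}N,
\]
which proves \eqref{goal}.
\end{proof}


\section{Rounding and packing}

\heading{Descent along the faces}

\begin{proposition}
\label{descent}
Let $f$ be a polymatroid and $\cM$ a matroid on $E$. Let $x\in P(\cM)$ satisfy
$\Phi_f(\phi(x))<\infty$. Then for any linear form $L$ on $\R^E$ there is a
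generator $S$ of $f$, independent in $\cM$, such that
\[
L(\one_S)\leq L(x)+\Phi_f(\phi(x)).
\]
\end{proposition}
\begin{proof}
If $f=0$ then all sets are generators, and we take a vertex of $P(\cM)$ that
minimizes $L$. This covers the case $x=0$, since $\Supp(x)$ is a generator. So
we suppose $f\neq0$, and argue by induction on the cardinality of $A=\Supp(x)$.

By Lemma~\ref{basic}(i), the function $L+\Phi_f\circ\phi$ attains its minimum on
the compact set $P(\cM)\cap\R^A$. We may replace $x$ with a minimizer. If its
support is smaller than $A$, the induction hypothesis applies. So we suppose its
support is $A$.

We claim that $x_e=1$ for some $e$. If not, Lemma~\ref{faces} and
Proposition~\ref{concave} provide a $\delta\in\R^A$ such that
$x+h\delta\in P(\cM)$ for all small $h$ of either sign, and along which
$L+\Phi_f\circ\phi$ has negative second derivative. This contradicts minimality.

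Now $x'=x-\one_{\{e\}}$ belongs to $P(\cM/e)$, and by Lemma~\ref{basic}(ii) we
have $\Phi_{f/e}(\phi(x'))\leq\Phi_f(\phi(x))$. The induction hypothesis for
$f/e$, $\cM/e$ and $x'$ gives a set $S'$, which does not contain $e$ since $e$
is a loop of $\cM/e$. Then $S=S'\cup\{e\}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{throunding}(i)]
Since $\phi(z)\geq z/5000$ we have $\mumin(f,\phi(x))\geq4p$, so
$\Phi_f(\phi(x))$ is finite by Proposition~\ref{start}. Apply
Proposition~\ref{descent} to $tL$ and let $t\to+\infty$. As there are only
finitely many subsets of $E$, some independent generator $S$ satisfies
$L(\one_S)\leq L(x)$. This holds for every $L$, so no hyperplane strictly
separates $x$ from the convex hull of the independent generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thpacking}]
Let $k$ be an integer with $1\leq k\leq\sigma(f)/(Cp)$. Identify a subset of
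$E\times[k]$ with a $k$-tuple $(T_1,\dots,T_k)$ of subsets of $E$, and set
\[
\widehat f(T_1,\dots,T_k)=f(T_1)+\dots+f(T_k).
\]
This is again a $d$-polymatroid. Let $\cM$ be the partition matroid whose
independent sets are the tuples of pairwise disjoint sets. The constant vector
$x$ with entries $1/k$ lies in $P(\cM)$. Moreover
\[
\sum_{j=1}^k\sum_{e\in E}\frac1k f(e\,|\,T_j)
\geq\frac{\sigma(f)}{k}\sum_{j=1}^kD(T_j),
\]
so $\mumin(\widehat f,x)\geq Cp$. By Theorem~\ref{throunding}(i) there is a
generator of $\widehat f$ that is independent in $\cM$. This is exactly a family
of $k$ disjoint generators of $f$.

For the algorithm there is no need to know $\sigma(f)$. For each $k\leq\#E$ we
run the algorithm of Theorem~\ref{throunding}(ii), stop it if it exceeds its
time bound, and check its output. We return the largest valid packing found, or
the single generator $E$ if there is none. By \eqref{trivial} we have
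$\max(1,\lfloor\sigma(f)/(Cp)\rfloor)\geq\kappa(f)/(2Cp)$.
\end{proof}

\heading{Discussion}

The logarithm in Theorem~\ref{thpacking} cannot be avoided, as is already known
for set covers. We recall a standard example.

\begin{example}
Let $E=[2s-1]\times[m]$. Define $f(T)$ as the number of $s$-element subsets of
$[2s-1]$ that meet the projection of $T$. This is a $d$-polymatroid for
$d=4^{s-1}$, and $\sigma(f)=ms$. A generator has at least $s$ elements, so
$\kappa(f)<2m$. Thus $\sigma(f)/\kappa(f)>\frac14\log_2d$, however large $m$ is.
\end{example}

The approximation ratio also has the right order. Feige, Halld\'orsson, Kortsarz
and Srinivasan \cite{FHKS2002} showed that, for fixed $\epsilon>0$, the maximal
number of disjoint dominating sets in a graph on $d$ vertices cannot be
approximated within $(1-\epsilon)\ln d$ in polynomial time, unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log\log n)})$. These dominating sets
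are the generators of a $d$-polymatroid. We leave open the best constant in
front of $\log d$ for general polymatroids.

\begin{example}
Here are two of the special cases discussed in \cite{BCCLR2026}, where the loss
was linear in $d$.
\begin{itemize}
\item Suppose each of $d$ matroids on $E$ has $k$ disjoint bases. The sum $f$ of
their rank functions has $\sigma(f)\geq k$. So we find $\lfloor k/(Cp)\rfloor$
disjoint sets that span all the matroids.
\item Consider a $k$-edge-connected hypergraph whose edges have at most $d+1$
vertices. Let $f(T)$ be the number of vertices minus the number of connected
components determined by the edge set $T$. An edge that meets $j\geq2$ of these
components has marginal value $j-1\geq j/2$, and it follows that
$\sigma(f)\geq k/2$. So we find $\lfloor k/(2Cp)\rfloor$ disjoint connected
spanning subhypergraphs. This problem was the motivation of \cite{CCV2009}.
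\end{itemize}
\end{example}

\renewcommand\refname{References (main)}
\begin{thebibliography}{99}

\bibitem{BLV2022}
N.~Bansal, A.~Laddha, S.~Vempala.
A unified approach to discrepancy minimization.
In \emph{APPROX/RANDOM}, 2022.

\bibitem{BF1981}
J.~Beck, T.~Fiala.
``Integer-making'' theorems.
\emph{Discrete Appl. Math.} 3 (1981), 1--8.

\bibitem{BCCLR2026}
K.~B\'erczi, K.~Chandrasekaran, C.~Chekuri, S.~Liu, R.~Ravi.
Approximate covering and packing in polymatroids.
arXiv:2612.37601, 2026.

\bibitem{BPRS2013}
B.~Bollob\'as, D.~Pritchard, T.~Rothvo\ss, A.~Scott.
Cover-decomposition and polychromatic numbers.
\emph{SIAM J. Discrete Math.} 27 (2013), 240--256.

\bibitem{CCV2009}
G.~C\u{a}linescu, C.~Chekuri, J.~Vondr\'ak.
Disjoint bases in a polymatroid.
\emph{Random Structures Algorithms} 35 (2009), 418--430.

\bibitem{DRY2011}
S.~Dughmi, T.~Roughgarden, Q.~Yan.
From convex optimization to randomized mechanisms: toward optimal combinatorial
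auctions.
In \emph{STOC}, 2011.

\bibitem{Edmonds1965}
J.~Edmonds.
Lehman's switching game and a theorem of Tutte and Nash-Williams.
\emph{J. Res. Nat. Bur. Standards} 69B (1965), 73--77.

\bibitem{Edmonds1970}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and their Applications}, Gordon and Breach,
1970, 69--87.

\bibitem{FHKS2002}
U.~Feige, M.~Halld\'orsson, G.~Kortsarz, A.~Srinivasan.
Approximating the domatic number.
\emph{SIAM J. Comput.} 32 (2002), 172--195.

\bibitem{Fujishige1980}
S.~Fujishige.
Lexicographically optimal base of a polymatroid with respect to a weight vector.
\emph{Math. Oper. Res.} 5 (1980), 186--196.

\bibitem{HN1975}
G.~Harder, M.~S.~Narasimhan.
On the cohomology groups of moduli spaces of vector bundles on curves.
\emph{Math. Ann.} 212 (1975), 215--248.

\bibitem{Kathuria2026}
T.~Kathuria.
Preprint on the higher rank Kadison-Singer problem and spectrally thin trees,
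2026 (attribution from memory).

\bibitem{PV2023}
L.~Pesenti, A.~Vladu.
Discrepancy minimization via regularization.
In \emph{SODA}, 2023.

\end{thebibliography}


\newpage
\section*{Appendix: A polynomial time algorithm}
\addcontentsline{toc}{section}{Appendix: A polynomial time algorithm}

We prove Theorem~\ref{throunding}(ii). Set $n=\#E$. All implied constants are
absolute.

\heading{Reduction to small $d$}

Suppose first $d\geq n$. Run the exponential clocks with rates $a_e=x_e$. By
\eqref{derivation} and the slope hypothesis we have
$-g'(t)=\sum_ex_em_e(t)\geq Cp\,g(t)$, so
\[
g(1)\leq nd\exp(-Cp)\leq1/2.
\]
Let $R$ contain each $e$ independently with probability $x_e$. Since
$1-\exp(-x_e)\leq x_e$ we have $\EE\,D(R)\leq g(1)$. Now randomized pipage
rounding \cite[\S3]{CCPV2011} produces from $x\in P(\cM)$, in polynomial time,
an independent set $S$ with $\EE f(S)\geq\EE f(R)$. As $D(S)$ is a nonnegative
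integer, $S$ is a generator with probability at least $1/2$.

So from now on we suppose $d<n$. In particular $n\geq2$, and $4^p\leq4n^2$.

\heading{Estimates on the potential}

\begin{lemma}
\label{estimates}
Let $f$ be a $d$-polymatroid. Let $y\in[0,1]^E$ have support $A\neq\emptyset$
and satisfy $\Phi_f(y)\leq6n$. Then:
\begin{enumerate}[(i)]
\item $|\partial\Phi_f/\partial y_e|\leq n^{O(1)}$ for all $e\in A$;
\item the partial derivatives of $\Phi_f$ of order at most $3$, in the variables
$(\log y_e)_{e\in A}$, are bounded by $n^{O(1)}$;
\item $\Phi_f(y)$ can be computed within $\eta$, with failure probability at
most $2^{-j}$, in time polynomial in $n$, $j$, $1/\eta$ and
$\max_{e\in A}\log(1/y_e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{critical} the maximizer lies in the box $\Omega=[1,36n^2]^A$. As seen
in the proof of Proposition~\ref{canonical}, on this box we have
$\Psi<\sum_ec_e\leq36n^3$.

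We start with a moment bound, valid at any $c\in\Omega$. The argument that gave
\eqref{submult} also gives $g(s+t)\leq g(s)g(t)$. Multiplying by
$s^{p-1}t^{p-1}$ and integrating, we find
\begin{equation}
\label{moment}
\int2p\,t^{2p-1}g(t)\,dt\leq\binom{2p}{p}\Psi^2\leq n^{O(1)}.
\end{equation}
Now square the identity $\rho(w)=\int pt^{p-1}D(X_t)\,dt$, and bound the corank
at the earlier of the two times by $f(E)\leq n^2$. With \eqref{moment} this
yields
\begin{equation}
\label{variance}
\EE\,\rho(w)^2\leq f(E)\int2p\,t^{2p-1}g(t)\,dt\leq n^{O(1)}.
\end{equation}

(i) Differentiating \eqref{defPhi} at the maximizer gives
\[
\frac{\partial\Phi_f}{\partial y_e}=-(p+1)\frac{\ell_e}{y_e}
=-(p+1)\frac{a_e}{y_e}\int t^pm_e(t)\,dt.
\]
Here $a_e/y_e=(y_e/c_e)^{1/p}\leq1$. Moreover $m_e\leq g$ and
$t^p\leq t^{p-1}+t^{2p-1}$, so we conclude by \eqref{Psia} and \eqref{moment}.

(ii) The variable $\xi_e/a_e$ has density $t\mapsto a_e\exp(-a_et)$.
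Differentiating this density at most three times in $\log a_e$ multiplies it by
a fixed polynomial in $\xi_e=a_et$. So by Cauchy-Schwarz and \eqref{variance},
the derivatives of $\Psi$ of order at most $3$ in $\log a$ are $n^{O(1)}$. By
\eqref{rates}, the same holds for the derivatives in $(\log y,\log c)$ of the
function maximized in \eqref{defPhi}.

At the maximizer, the gradient of this function in $c$ vanishes. Since $\Psi$ is
concave in $c$, its Hessian in $\log c$ is therefore at most
$-\frac12\diag(\sqrt{c_e})$, and has an inverse of norm at most $2$. Assertion
(ii) follows by implicit differentiation.

(iii) We have to maximize a concave function on $\Omega$. For one sample of
$\xi$, sorting the $w_e$ gives $\rho(w)$ and the optimal order $\prec$ in
\eqref{greedy}. The vector with coordinates
\[
w_e\,f(e\,|\,\{e'\in A:e'\prec e\})/c_e
\]
is then a supergradient of $c\mapsto\rho(w)$, so its expectation is the gradient
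of $\Psi$. These coordinates lie in $[0,\rho(w)]$, so by \eqref{variance} its
second moment is $n^{O(1)}$.

We recall the guarantee of stochastic projected gradient ascent
\cite[\S2.2]{NJLS2009}. For a concave function on a convex body of diameter
$\Delta$, given unbiased gradient estimates of second moment at most $G^2$, the
average of $T$ iterates is within $O(\Delta G/\sqrt{T})$ of the optimum in
expectation. We apply this, and then estimate the value at the point obtained by
averaging fresh samples. By \eqref{variance} and the inequalities of Markov and
Chebyshev, polynomially many samples give accuracy $\eta$ with probability at
least $3/4$. The median of $O(j)$ independent runs has the required reliability.
Polynomially many bits of precision suffice for all samples and operations.
\end{proof}

\begin{lemma}
\label{continuation}
There is a rational $\zeta\in(0,1/2)$, with $1/\zeta=n^{O(1)}$, having the
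following property. If $f$ is a $d$-polymatroid, if $x,x'\in[0,2]^E$ satisfy
$\Supp(x')\subseteq\Supp(x)$ and $\norm{x'-x}\leq\zeta$, and if
$\Phi_f(\phi(x))\leq5n$, then
\[
\Phi_f(\phi(x'))\leq\Phi_f(\phi(x))+1.
\]
\end{lemma}
\begin{proof}
On $[0,2]$ we have $\phi\leq1$ and $\phi'\leq1$. Move from $x$ to $x'$ along the
segment. The support is constant, except perhaps at the endpoint. As long as the
potential is at most $6n$, it is locally smooth by Proposition~\ref{canonical},
and by Lemma~\ref{estimates}(i) it has increased by at most $1$ if $\zeta$ is
small enough. By lower semicontinuity this bound passes to limit points. Since
$5n+1<6n$, it holds on the whole segment.
\end{proof}

\heading{The walk}

We follow the proof of Proposition~\ref{descent}, with a strictly concave term
in place of $L$. Set
\[
\Theta(x)=\Phi_f(\phi(x))+\sum_{e\in E}x_e(1-x_e).
\]
Let $h>0$ be a rational step size, with $1/h=n^{O(1)}$, to be chosen small
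enough and in any case at most $\min(\zeta/2,1/n)$. Start with $S=\emptyset$. As
long as $f\neq0$, perform the first of the following steps that applies.
\begin{enumerate}[(a)]
\item If $x_e=1$ for some $e$, add $e$ to $S$, set $x_e=0$, and replace $f$ and
$\cM$ with $f/e$ and $\cM/e$.
\item If $0<x_e<\zeta$ for some $e$, set $x_e=0$.
\item Otherwise, find a rational $\delta$ in the direction space of the smallest
face of $P(\cM)$ containing $x$, such that
\begin{equation}
\label{direction}
\norm{\delta}\leq1,\qquad\langle\nabla\Theta(x),\delta\rangle\leq h/4,\qquad
\langle\delta,\nabla^2\Theta(x)\delta\rangle\leq-3/2.
\end{equation}
Replace $x$ with $x+t\delta$, where $t\leq h$ is maximal subject to
$x+t\delta\in P(\cM)$.
\end{enumerate}
When this stops, $S$ is independent in the original matroid and generates the
original polymatroid.

\begin{proof}[Proof of Theorem~\ref{throunding}(ii)]
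First we show that step (c) can be carried out in polynomial time, provided
$\Theta(x)\leq5n$. The face, and later the step length $t$, are computed by
submodular function minimization and the equivalence of separation and
optimization \cite{GLS1988}. By Lemma~\ref{faces} and Proposition~\ref{concave},
the Hessian form of $\Theta$ takes a value less than $-2$ at some unit vector of
the direction space.

Let $A=\Supp(x)$. All $x_e$ with $e\in A$ are at least $\zeta$. So by
Lemmas~\ref{continuation} and~\ref{estimates}, on the ball of radius $\zeta/2$
around $x$ in $\R^A$, the function $\Theta$ has derivatives of order at most $3$
bounded by $n^{O(1)}$, and can be evaluated to any inverse polynomial accuracy.
Finite differences then give its gradient and Hessian at $x$ to any inverse
polynomial accuracy. An approximate eigenvector computation in the direction
space, followed by a choice of sign, gives a $\delta$ that satisfies
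\eqref{direction}.

Choose $h$ small enough in terms of the bound on the third derivatives. Then the
second derivative of $\Theta$ along $\delta$ stays at most $-1$ during the step,
so that
\[
\Theta(x+t\delta)-\Theta(x)\leq ht/4-t^2/2.
\]
Thus a \emph{full} step, with $t=h$, decreases $\Theta$ by at least $h^2/4$. A
\emph{short} step, with $t<h$, increases it by at most $h^2/32$.

Now we count. Steps (a) and (b) shrink the support, and step (c) preserves it,
so there are at most $n$ steps of the first two kinds. Step (c) stays in the
current face, and a short step ends on a face of smaller dimension. So there are
at most $n(n+1)$ short steps, and together they increase $\Theta$ by less than
$1$. Step (a) does not increase $\Theta$, by Lemma~\ref{basic}(ii). Step (b)
increases it by at most $1$, by Lemma~\ref{continuation}. Initially
$\Theta\leq3n$, by Proposition~\ref{start}. Hence, by induction, we have
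\[
0\leq\Theta\leq4n+1\leq5n
\]
throughout, as was required. It follows that there are at most $20n/h^2$ full
steps.

Each $\delta$ can be taken of bit size $n^{O(1)}$, since the direction space is
described by Lemma~\ref{faces}. A short step has length
$(r(T)-x(T))/\delta(T)$ for some set $T$. So each step adds only $n^{O(1)}$ bits
to a common denominator of the coordinates of $x$. Last, only polynomially many
evaluations of the potential are made, so by Lemma~\ref{estimates}(iii) they can
all be made accurate simultaneously with probability at least $1/2$.
\end{proof}

\renewcommand\refname{Supplementary references (appendix)}
\begin{thebibliography}{A9}

\bibitem[A1]{CCPV2011}
G.~C\u{a}linescu, C.~Chekuri, M.~P\'al, J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM J. Comput.} 40 (2011), 1740--1766.

\bibitem[A2]{GLS1988}
M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver.
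\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[A3]{NJLS2009}
A.~Nemirovski, A.~Juditsky, G.~Lan, A.~Shapiro.
Robust stochastic approximation approach to stochastic programming.
\emph{SIAM J. Optim.} 19 (2009), 1574--1609.

\end{thebibliography}

\end{document}
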